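\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\cR}{{\cal R}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\epsilon}

\title{A second universal correction to the bi-partite entanglement entropy in massive 1+1-dimensional quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a massive 1+1-dimensional quantum field theory with lightest mass $m$, the entanglement entropy of an interval of length $r$ saturates at large $r$. The form factor approach gives the correction $-\frac18\sum_\alpha K_0(2m_\alpha r)$, with a remainder stated to be $O(e^{-3mr})$. We show that the remainder is larger than this, and that its leading part is again independent of the interaction. Each particle of mass $m$ contributes an explicit integral, asymptotic to $-\frac{2^{1/4}}{32\sqrt\pi}(mr)^{-3/2}e^{-2\sqrt2\,mr}$. We prove the improved expansion, including the Bessel terms and a bound on all that is omitted, from locality, the particle spectrum and modular nuclearity. The proof uses neither replicas nor integrability. Its hypotheses hold in the Ising and sinh-Gordon models.
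\end{abstract}

\tableofcontents

\section{Introduction}

The ground state of an extended quantum system is entangled across any division of space. A standard measure of this is the von Neumann entropy $S_A$ of the state restricted to a region $A$. In a massive 1+1-dimensional quantum field theory (QFT), with $A$ an interval of length $r$, it tends at large $r$ to a constant $S_A(\infty)=-\frac c3\log(\varepsilon m)+U^{\rm model}$. Here $c$ is the ultraviolet central charge, $\varepsilon$ a short-distance cut-off and $m$ the lightest mass \cite{CC}.

The approach to this constant was found by Cardy, Castro-Alvaredo and Doyon \cite{CCD}, using form factors of branch-point twist fields. Their formula, the main result of the review \cite{review}, is
\begin{equation}\label{old}
S_A(r)=S_A(\infty)-\frac18\sum_{\alpha=1}^{\ell}K_0(2m_\alpha r)+O(e^{-3mr}),
\end{equation}
where the $m_\alpha$ are the particle masses. It was extended to models with backscattering in \cite{back} and to non-integrable models in \cite{Doyon}. The derivation requires a choice of analytic continuation in the number of replicas. The remainder is estimated by assigning the size $e^{-kmr}$ to the $k$-particle term.

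To our knowledge, no term beyond the Bessel functions has been obtained for the von Neumann entropy of an interacting model. For free fields there are exact representations \cite{CFH,Ising,AF}. Rigorous work on interacting models has given finiteness and upper bounds for related quantities \cite{HS,PW}, and the question of the true large-distance asymptotics was raised in \cite{Xu}.

\subsection{Overview of ideas and results}

Let $L$ and $R$ be the half-lines on either side of $A$. In a regularised theory, purity of the ground state gives $S_A=S_L+S_R-I(L:R)$, where $I$ is the mutual information. That is,
\begin{equation}\label{SI}
S_A(r)=S_A(\infty)-I(r).
\end{equation}
The function $I(r)$ is a relative entropy, so it exists directly in the continuum. As in work on the entropic $c$-theorem \cite{CH,KF}, we use it to define the $r$-dependence of $S_A$.

Our main result is the following. {\em Consider a QFT satisfying hypotheses H1--H3 of subsection \ref{shyp}. Let $m=m_1\le\dots\le m_\ell$ be its masses below $2m$, counted with multiplicity, and let $\ell_1$ of them equal $m$. Then there is a $\delta>0$ such that}
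\begin{equation}\label{main}
\boxed{\;S_A(r)=S_A(\infty)-\frac18\sum_{\alpha=1}^{\ell}K_0(2m_\alpha r)-\ell_1\,\cQ(mr)+O\big(e^{-(2\sqrt2+\delta)mr}\big)\;}
\end{equation}
{\em where, with $u_5=u_1$,}
\begin{equation}\label{Q}
\cQ(x)=\frac1{256\pi^2}\int_{\mathbb R^4}d^4u\;\delta(u_1+u_2+u_3+u_4)\prod_{j=1}^4\frac{e^{-x\cosh(u_j+\frac{i\pi}4)}}{\cosh\big(\frac{u_j+u_{j+1}}2+\frac{i\pi}4\big)}.
\end{equation}
{\em If all the $m_\alpha$ are equal, the remainder is $O(e^{-2.88\,mr})$.}

The function $\cQ$ is real, and
\begin{equation}\label{Qas}
\cQ(x)=\frac{2^{1/4}}{32\sqrt\pi}\;x^{-3/2}\,e^{-2\sqrt2\,x}\,\big(1+O(x^{-1})\big).
\end{equation}
Since $2\sqrt2=2.828\ldots<3$, the remainder estimate in (\ref{old}) fails in every one of these models. On the other hand, universality goes further than (\ref{old}) indicates: the next exponential, with all its power corrections, depends only on $m$ and $\ell_1$.

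The integral (\ref{Q}) already occurs as one piece of the four-particle term of the Ising model in \cite{Ising,review}. Its size does not seem to have been noticed there, and we use it as an independent check. Irrational decay rates are also known for the logarithmic negativity and related twist field correlators \cite{neg,twist}.

The proof has three steps. First, we write $I(r)$ exactly as a trace of $Y-\log(1+Y)$, for an operator $Y$ that is linear in the connected correlations across $A$. This rests on Frenkel's integral formula \cite{Frenkel} in the general form of \cite{CFLS}, where closely related operators appear. The series in $Y$ is the familiar modular perturbation theory of relative entropy \cite{Faulkner}. Modular flow has been used in a similar way for conformal theories in \cite{CTT}, and to all orders in \cite{Jia}.

Second, we show that the one-particle states of light particles are created by operators on the half-line which have finite moments slightly beyond the fourth. This is a quantitative version of the polarization-free generators of \cite{BBS}.

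Third, translation invariance and the mass gap determine enough of the three- and four-point functions of these operators to evaluate the terms $Y^3$ and $Y^4$.

Sections 2, 3 and 4 follow this order, with the final estimates collected in section 4. Section 5 contains our conclusions.

\section{Modular theory and entanglement entropy}

\subsection{Wedge algebras}\label{shyp}

The observables of a half-line are those of the wedge that it determines causally. We make three hypotheses.

\medskip\noindent{\bf H1 (locality).} There is a von Neumann algebra $\cR$, the algebra of the right wedge, on a Hilbert space $\cH$. The translations $U(x)=e^{i(Hx^0-Px^1)}$ have $P_\pm=H\pm P\ge0$ and a unique invariant vector $\Omega$, which is cyclic and separating for $\cR$. For $x^1\ge|x^0|$ we have $U(x)\cR U(x)^*\subset\cR$.

\medskip
Let $\Delta$ and $J$ be the modular operator and conjugation of $(\cR,\Omega)$. Borchers' theorem \cite{Borchers} states that
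\begin{equation}\label{borchers}
\Delta^{it}P_\pm\Delta^{-it}=e^{\pm2\pi t}P_\pm,\qquad JP_\pm J=P_\pm .
\end{equation}
Thus $\Delta^{it}$ supplies the boosts. The mass operator is $M=(P_+P_-)^{1/2}$.

\medskip\noindent{\bf H2 (spectrum).} The part of $\Omega^\perp$ with $M<2m$ is a finite sum of irreducible representations of the Poincar\'e group, with masses $0<m=m_1\le\dots\le m_\ell$.

\medskip
On $\Omega^\perp$ we write $P_\pm=Me^{\pm\Theta}$. A state of species $\alpha$ is a function $f\in L^2(\mathbb R,d\theta)$, on which $\Theta$ acts as multiplication by $\theta$ and $(\Delta^{it}f)(\theta)=f(\theta+2\pi t)$. We use a real basis of species, so that $Jf=\bar f$. We abbreviate $U(0,r)$ to $U(r)$.

\medskip\noindent{\bf H3 (modular nuclearity \cite{BDL,BL}).} For some $r_0>0$ and some $0<p_0<1/4$, the map $\Xi(a)=\Delta^{1/4}U(r_0)a\Omega$ on $\cR$ is $p_0$-nuclear. That is, $\Xi(a)=\sum_i\varphi_i(a)\xi_i$ with unit vectors $\xi_i$ and $\sum_i\|\varphi_i\|^{p_0}<\infty$.

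\medskip
The left wedge has the algebra $\cR'$. On $\cN=\cR'\bar\otimes\cR$ consider the states
\begin{equation}\label{states}
\rho(a'\otimes b)=\langle\Omega,a'U(r)b\Omega\rangle,\qquad
\sigma(a'\otimes b)=\langle\Omega,a'\Omega\rangle\langle\Omega,b\Omega\rangle .
\end{equation}
We will see that $\rho$ is normal for $r\ge2r_0$. The mutual information is Araki's relative entropy $I(r)=S(\rho\|\sigma)$.

\subsubsection{Examples: the Ising and sinh-Gordon models}

Take a scalar factorising $S$-matrix with $S(0)=-1$, bounded and analytic in a strip slightly wider than the physical one. The corresponding model was constructed in \cite{Lechner,AL}. It satisfies H1, and H2 with $\ell=1$. For any $p_0>0$ the map $\Xi$ is $p_0$-nuclear when $r_0$ is large enough; see \cite[Theorem 28]{PW} and the references there. Hence (\ref{main}) holds without further assumption for the Ising model, for the sinh-Gordon model at any coupling, and for the other models of this family.

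\subsection{Densities and $L^p$ spaces}

We recall the standard substitute for density matrices \cite{Terp,Kosaki}. Let $\cN$ be any von Neumann algebra with a faithful normal state $\sigma$. Its crossed product by the modular group has a trace $\tau$. Each normal functional $d$ on $\cN$ has a density, which is a $\tau$-measurable operator denoted by the same letter, and one sets $\tr d=d(1)$. We write $\tau(T>y)$ for the trace of a spectral projection. Then
\begin{equation}\label{haag}
\tau(d>y)=\frac{\tr d_+}{y}\quad(d=d^*,\ y>0),\qquad
\tau\big(u(\sigma)\,d\,v(\sigma)\big)=\tr d\int_0^\infty\frac{d\lambda}\lambda\,u(\lambda)v(\lambda)
\end{equation}
for bounded $u,v\in L^2(d\lambda/\lambda)$. For matrices, the density is the function $t\mapsto d/t$ and $\tau=\int_0^\infty dt\,{\rm Tr}$.

For $X\in\cN$ put
\[
X_{(p)}=\sigma^{1/2p}X\sigma^{1/2p},\qquad \|X\|_p=\big(\tr|X_{(p)}|^p\big)^{1/p}.
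\]
The completions $\cN=L^\infty\subset L^p\subset L^1$ form a complex interpolation scale, and H\"older's inequality holds. The space $L^1$ consists of the normal functionals, through the symmetric bilinear pairing $(X,X')=\tr(\sigma^{1/2}X\sigma^{1/2}X')$. The modular flow $X(t)=\sigma^{it}X\sigma^{-it}$ is isometric, and strongly continuous for $p<\infty$. The norms are multiplicative on tensor products.

For operators in the crossed product, such as $Y,W,B,Z,V$ below, $\|\cdot\|_p$ is always taken with respect to $\tau$.

\subsection{Relative entropy as a trace}

Let $\rho$ be a normal state, and write $\rho-\sigma=X_{(1)}$ with $X\in L^1$. Define
\[
Y=Y(X)=(1+\sigma)^{-1/2}X_{(1)}(1+\sigma)^{-1/2}.
\]
We claim that
\begin{equation}\label{exact}
S(\rho\|\sigma)=\tau\,h(Y),\qquad h(y)=y-\log(1+y).
\end{equation}

For self-adjoint $T$, the number $\tau(T>0)$ is the smallest trace of the support of an operator $D\ge0$ with $D\ge T$. It is therefore unchanged when $T$ is multiplied on both sides by $(1+\sigma)^{1/2}$. Applying this to $\pm Y-y$ and using (\ref{haag}) gives
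\begin{equation}\label{dist}
\tau(Y>y)=\frac1y\tr\big(\rho-(1+y)\sigma\big)_+,\qquad
\tau(Y<-y)=\frac1y\tr\big((1-y)\sigma-\rho\big)_+ .
\end{equation}
In particular $Y>-1$. Integrating against $h'$, we find
\begin{align*}
\tau\,h(Y)&=\int_0^\infty\frac{y\,dy}{1+y}\,\tau(Y>y)+\int_0^1\frac{y\,dy}{1-y}\,\tau(Y<-y)\\
&=\int_1^\infty dt\left[\frac{\tr(\rho-t\sigma)_+}{t}+\frac{\tr(\sigma-t\rho)_+}{t^2}\right].
\end{align*}
The last expression equals $S(\rho\|\sigma)$ for normal states on any von Neumann algebra \cite{Frenkel,CFLS}. This proves (\ref{exact}).

The singularity of $h$ at $-1$ causes no difficulty. By (\ref{dist}), the function $\frac y{1-y}\tau(Y<-y)=\tr(\sigma-\frac{\rho}{1-y})_+$ decreases with $y$. Fix a smooth, real, compactly supported $\tilde h$ that equals $h$ on $[-\frac12,\frac12]$. Then
\begin{equation}\label{smooth}
\big|\tau\,h(Y)-\tau\,\tilde h(Y)\big|\le C\,\tau\big(|Y|>\tfrac12\big)+C\int_{1/2}^\infty dy\;\tau(|Y|>y).
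\end{equation}

We need two more properties of the linear map $X\mapsto Y(X)$. The first is
\begin{equation}\label{Ybound}
\|Y(X)\|_p\le C_p\|X\|_p\qquad(1<p<\infty).
\end{equation}
Indeed, $Y=u(\sigma)X_{(p)}u(\sigma)$ with $u(\lambda)^2=\lambda^{1-1/p}/(1+\lambda)\le1$. For $X_{(p)}\ge0$, Jensen's trace inequality \cite{FK} gives $\tau(Y^p)\le\tau(uX_{(p)}^pu)$, and (\ref{haag}) applies. A general $X_{(p)}$ is a combination of four positive elements of no greater norm.

The second is a formula for moments. Let $X_j\in L^{p_j}$ with $1<p_j<\infty$ and $\sum_{j=1}^k1/p_j=1$. Put $\kappa_j=\frac12(1/p_j+1/p_{j+1})$, with cyclic indices. Then, with $t_k=0$,
\begin{equation}\label{mom}
\tau\big(Y(X_1)\cdots Y(X_k)\big)=2\pi\int dt_1\cdots dt_{k-1}\,
\frac{\tr\big[X_1(t_1)_{(p_1)}\cdots X_k(t_k)_{(p_k)}\big]}{\prod_{j=1}^k2\sin\pi(\kappa_j+it_{j+1}-it_j)} .
\end{equation}
By (\ref{Ybound}) it suffices to prove this for bounded $X_j$. In that case $Y(X)=\gamma^{1/2}X\gamma^{1/2}$, where
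\[
\gamma=\frac\sigma{1+\sigma}=\int\frac{ds\;\sigma^{\kappa+is}}{2\sin\pi(\kappa+is)}\qquad(0<\kappa<1).
\]
Insert this for the $k-1$ inner factors $\gamma$, with exponents $z_j=\kappa_j+is_j$, and put $z_k=1-\sum_{j<k}z_j$. Apply (\ref{haag}) with $u(\sigma)=v(\sigma)=\gamma^{1/2}\sigma^{-z_k/2}$. The $\lambda$-integral equals $\pi/\sin\pi z_k$, and setting $s_j=t_{j+1}-t_j$ gives (\ref{mom}).

\subsection{The vacuum across the interval}

We now apply this formalism to $\cR$ with the vacuum state, whose density we call $\varrho$. The space $L^2(\cR)$ is $\cH$, with $a\in\cR$ {\em identified with the vector} $\Delta^{1/4}a\Omega$. The adjoint becomes $J$, the modular flow becomes $\Delta^{it}$, and $(\xi,\eta)=\langle J\xi,\eta\rangle$.

Continuing (\ref{borchers}) to $t=-i/4$ gives, for $x\ge0$,
\[
\Delta^{1/4}e^{\mp ixP_\pm}a\Omega=e^{-xP_\pm}\Delta^{1/4}a\Omega .
\]
So the semigroups $e^{-xP_\pm}$ preserve the subspace $\cR\subset\cH$. They act on it as endomorphisms, namely the light-like translations into the wedge. A spatial translation by $r$ becomes $e^{-rH}$.

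The map $a\mapsto a^\circ=Ja^*J$ identifies $L^p(\cR')$ with $L^p(\cR)$, and reverses both products and modular flow. In this notation $\rho(a^\circ\otimes b)=(a,e^{-rH}b)$. For a projection $E$ commuting with $H$, define $X_E$ by
\[
(X_E,a^\circ\otimes b)=(a,Ee^{-rH}b).
\]
We claim that for $r\ge2r_0$ it belongs to $L^{3/2}(\cN)$, with
\begin{equation}\label{nuc}
\|X_E\|_{3/2}\le C\,\big\|Ee^{-(r-2r_0)H}\big\| .
\end{equation}

Order the terms in H3 so that $\|\varphi_i\|\le Ci^{-1/p_0}$. Since $\Xi$ has dense range, the Gram--Schmidt procedure applied to the $\xi_i$ gives an orthonormal basis $e_j$, with $e_j\perp\xi_i$ for $i<j$. The vectors $\chi_j=e^{-r_0H}Je_j$ satisfy $(\chi_j,a)=\langle e_j,\Xi(a)\rangle$. Hence $\|\chi_j\|_1\le Cj^{1-1/p_0}$ and $\|\chi_j\|_2\le1$. By interpolation $\|\chi_j\|_{3/2}\le Cj^{(1-1/p_0)/3}$, which is summable because $p_0<1/4$. The expansion
\[
X_E=\sum_{i,j}\big(e_i,Ee^{-(r-2r_0)H}e_j\big)\,\chi_i\otimes\chi_j
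\]
now proves (\ref{nuc}). Taking $E=1$ shows that $\rho$ is normal.

Let $X_\alpha$ correspond to the projection on species $\alpha$, and $X_>$ to the projection on $M\ge2m$. The operator in (\ref{exact}) for the states (\ref{states}) is then
\begin{equation}\label{split}
Y=Y_1+Z,\qquad Y_1=\sum_\alpha Y(X_\alpha),\qquad Z=Y(X_>),\qquad\|Z\|_{3/2}\le Ce^{-2mr}.
\end{equation}
This is the only use of H3.

Let $\theta'$ and $\theta$ be the rapidities in the left and right tensor factors. The element $X_\alpha$ has the kernel
\begin{equation}\label{kernel}
e^{-m_\alpha r\cosh v}\,\delta(w),\qquad v=\tfrac12(\theta+\theta'),\quad w=\theta-\theta'.
\end{equation}
The modular flow of $\sigma$ sends a kernel $F(\theta',\theta)$ to $F(\theta'-2\pi t,\theta+2\pi t)$.

\section{One-particle states as wedge operators}

\subsection{$L^p$ bounds}

A one-particle state is an element of $L^2(\cR)$. In order to multiply four such states we need them in $L^4$. Define
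\[
p_\alpha=\frac{\pi}{\arcsin(m_\alpha/2m)},\qquad\beta_p=\frac\pi2-\frac\pi p .
\]
Let $\cE_\beta$ be the space of functions that are analytic in some strip wider than $|\im\theta|\le\beta$ and decay there faster than any exponential. We will show that, for $2\le p<p_\alpha$ and $\beta>\beta_p$, every state $f\in\cE_\beta$ of species $\alpha$ lies in $L^p$, with
\begin{equation}\label{Lp}
\|f\|_p\le C\int_{\im z=\pm\beta}|f(z)|\,|dz| .
\end{equation}
Note that $p_1=6$, and that $p_\alpha>4$ exactly when $m_\alpha<\sqrt2\,m$. We call such particles {\em light}.

We begin with a functional calculus on $\cR$. The semigroups $e^{-xP_\pm}$ are contractions of $\cR$. Hence, for $\re z<0$, the resolvents $(z-P_\pm)^{-1}$ have norm at most $1/|\re z|$ on $\cR$. Suppose that $\Phi(k_+,k_-)$ is analytic for $|\arg k_\pm|\le\pi/2+\ep$, and bounded there by $C_0\exp(-c\log^2|k_+|-c\log^2|k_-|)$. Cauchy's formula on the boundary rays shows that $\Phi(P_+,P_-)$, defined to vanish on $\Omega$, maps $\cR$ into itself with norm at most $C_{\ep,c}\,C_0$.

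Choose $b\in\cR$ whose one-particle components $\psi_{\alpha'}$ satisfy $\int d\theta\,e^{-\theta^2}\psi_{\alpha'}(\theta)=\delta_{\alpha\alpha'}$. This is possible because $\cR$ is a dense subspace of $\cH$ and the conditions are finite in number. For real $\nu$, and for $\zeta$ in the strip $-2\ep\le\re\zeta\le\pi/2-\ep$, set
\[
\Psi(\zeta)=R_\zeta(M)\,e^{-\log^2(M/m)}\int ds\;e^{i\nu\Theta-\Theta^2/2-(\Theta-s)^2}\,\Delta^{-is/2\pi}b,
\]
\[
R_\zeta(M)=e^{\zeta^2}\,\frac{\prod_\mu(2m\sin\zeta-\mu)}{2m\sin\zeta-M}.
\]
The product is over the distinct masses below $2m$. This function has three properties.
\begin{itemize}
\item In the strip, $2m\sin\zeta$ stays away from $[2m,\infty)$, and the poles at the isolated masses are cancelled. So $\Psi$ is analytic with values in $\cH$, is bounded uniformly in $\nu$, and decays at infinity.
\item On the left edge, $|\arg\sin\zeta|\ge\pi/2+2\ep$, so the functional calculus applies to the integrand. Since $x^2/2+(x-s)^2\ge x^2/4+s^2/5$ for real $x$, the $s$-integral converges in norm. Hence $\Psi(\zeta)\in\cR$ there, with $\|\Psi(\zeta)\|_\infty\le Ce^{(\pi/2+\ep)|\nu|}$.
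\item At $\zeta_\alpha=\arcsin(m_\alpha/2m)$, the operator $R_\zeta(M)$ is a non-zero multiple of the projection on mass $m_\alpha$. By the choice of $b$, the vector $\Psi(\zeta_\alpha)$ is a fixed non-zero multiple of the state $e^{i\nu\theta-\theta^2/2}$ of species $\alpha$.
\end{itemize}
Interpolation between $L^\infty$ and $L^2$ gives
\[
\big\|e^{i\nu\theta-\theta^2/2}\big\|_p\le C\,e^{(1-2/p)(\pi/2+\ep)|\nu|}
\]
for $2/p=(\zeta_\alpha+2\ep)/(\pi/2+\ep)$. A further interpolation with $L^2$ gives the same bound for all smaller $p\ge2$. Taking $\ep$ small, we reach any $p<p_\alpha$, with a growth rate as close to $\beta_p$ as we wish.

Now consider the functions
\[
c_z(\theta)=\frac{e^{-(z-\theta)^2}}{2\pi i\,(z-\theta)},\qquad|\im z|>\beta_p .
\]
The Fourier transform of $e^{\theta^2/2}c_z$ decays exponentially at any rate below $|\im z|$. Therefore $c_z\in L^p$. By boost invariance its norm does not depend on $\re z$. Cauchy's formula on the boundary of the strip reads
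\begin{equation}\label{cauchy}
f=\oint_{|\im z|=\beta}dz\;f(z)\,c_z ,
\end{equation}
and this proves (\ref{Lp}).

Using (\ref{cauchy}) in each variable extends (\ref{Lp}) to kernels $F(\theta',\theta)$, viewed in $L^p(\cN)$. It also extends the multilinear identities below from product functions to such kernels.

\subsection{The equation for products}

For $\xi,\eta\in L^4(\cR)$ define $\xi\cdot\eta\in\cH$ by $(\xi\cdot\eta)_{(2)}=\xi_{(4)}\eta_{(4)}$. Then $\|\xi\cdot\eta\|_2\le\|\xi\|_4\|\eta\|_4$ and $J(\xi\cdot\eta)=J\eta\cdot J\xi$, and the product commutes with boosts. If $P_\pm\xi$ and $P_\pm\eta$ also lie in $L^4$, we have
\begin{equation}\label{ward}
P_\pm(\xi\cdot\eta)=e^{\mp i\pi/4}\,(P_\pm\xi)\cdot\eta+e^{\pm i\pi/4}\,\xi\cdot(P_\pm\eta).
\end{equation}

To prove this, fix a sign. Suppose first that $\xi,\eta,P_\pm\xi,P_\pm\eta$ are elements of $\cR$ that are entire for the modular flow. Then $\xi\cdot\eta$ is the ordinary operator product of $\Delta^{-1/8}\xi$ and $\Delta^{1/8}\eta$. The generator $P_\pm$ of a semigroup of endomorphisms obeys the Leibniz rule, and $P_\pm\Delta^z=e^{\pm2\pi iz}\Delta^zP_\pm$. This gives (\ref{ward}).

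In general, approximate $(1+P_\pm)\xi$ in $L^4$ by elements of $\cR$. Apply $(1+P_\pm)^{-1}$, which is a contraction of $\cR$ and $\cH$, and hence of $L^4$. Then smear with a narrow Gaussian in modular time. The result is of the kind just treated, and it approximates $\xi$ and $P_\pm\xi$ simultaneously. The same applies to $\eta$, and (\ref{ward}) follows because $P_\pm$ is closed.

Let $f,g\in\cE_{\pi/4}$ be states of light particles with masses $\mu_1,\mu_2$, and put $k_\pm(\theta)=\mu_1e^{\pm(\theta-i\pi/4)}$. We can use (\ref{ward}) twice to eliminate the momentum of $g$, which gives
\begin{equation}\label{shell}
(M^2+\mu_1^2-\mu_2^2)\,(f\cdot g)=P_+\big((k_-f)\cdot g\big)+P_-\big((k_+f)\cdot g\big).
\end{equation}
There is a mirror equation with the roles of $f$ and $g$ exchanged and $-i\pi/4$ replaced by $i\pi/4$.

\subsection{Two- and three-particle functions}

The vacuum component of $f\cdot g$ is $\tr(\varrho^{1/4}f_{(4)}\,g_{(4)}\varrho^{1/4})=(\Delta^{1/8}f,\Delta^{-1/8}g)$. It vanishes for different species. For equal species it is
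\begin{equation}\label{two}
(1,f\cdot g)=\int d\vartheta\;f(\vartheta-\tfrac{i\pi}4)\,g(\vartheta+\tfrac{i\pi}4).
\end{equation}

Next let $T(f,g)(\vartheta)$ be the component of $f\cdot g$ along any species, of mass $\mu_3<2m$. The three masses are the sides of a non-degenerate triangle. Let $\phi_j$ be the angle opposite to $\mu_j$. The angles $\phi_1,\phi_2$ are acute, because $\mu_1^2,\mu_2^2<2m^2$. We claim that there is a constant $\Gamma$ such that
\begin{equation}\label{three}
T(f,g)(\vartheta)=\Gamma\,f(\vartheta+i\eta_1)\,g(\vartheta+i\eta_2),\qquad\eta_1=\tfrac\pi4-\phi_2,\quad\eta_2=\phi_1-\tfrac\pi4 .
\end{equation}

The vector $f\cdot g$ is differentiable under boosts, so $T(f,g)$ is continuous and can be evaluated at $\vartheta=0$. There $P_\pm=\mu_3$, and (\ref{shell}) becomes
\[
T\Big(\big[\cos\phi_2-\cosh(\theta-\tfrac{i\pi}4)\big]f,\;g\Big)(0)=0 .
\]
In the strip $|\im\theta|\le\pi/4$ the bracket has only one zero, a simple one at $i\eta_1$. Any function in $\cE_{\pi/4}$ that vanishes at $i\eta_1$ is therefore divisible by the bracket. So $T(f,g)(0)=0$ whenever $f(i\eta_1)=0$. By the mirror equation, it also vanishes whenever $g(i\eta_2)=0$. This gives (\ref{three}) at $\vartheta=0$, and boosts give it everywhere.

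\subsection{The four-particle function}

Now let $f_1,\dots,f_4$ be states of mass $m$. The function $G=(f_1\cdot f_2,f_3\cdot f_4)$ is the trace of a product of four operators, so it is cyclically symmetric. With $[jk]=(1,f_j\cdot f_k)$ we write
\begin{equation}\label{GD}
G=D+G_c,\qquad D=[12][34]+[23][41].
\end{equation}
The part $G_c$ contains the interaction. We do not need to compute it, because it can be bounded using $f_1$ in a narrower strip than $D$ requires. Precisely, for $\pi/4<\beta\le\pi/3$,
\begin{equation}\label{Gc}
G_c=\oint_{|\im z_1|=\pi/8}\;\oint_{|\im z_{2,3,4}|=\beta}d^4z\;{\cal G}(z)\prod_{j=1}^4f_j(z_j),\qquad{\cal G}\ \text{bounded}.
\end{equation}

To prove this, let $\Pi$ project on $\Omega^\perp$, and take $f=c_z$ with $\im z<-\pi/4$ in (\ref{shell}). We have $k_\pm c_z=k_\pm(z)(c_z+e_z^\pm)$, where $e^\pm_z=(e^{\pm(\theta-z)}-1)c_z$. These functions have no pole, so $z\mapsto e_z^\pm$ is entire with values in $L^4$, and bounded on horizontal strips. With $\zeta=z-i\pi/4-\Theta$, equation (\ref{shell}) gives
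\begin{equation}\label{cont}
\Pi(c_z\cdot g)=\sum_\pm\frac{m\,e^{\pm\zeta}}{M-2m\cosh\zeta}\;\Pi(e_z^\pm\cdot g).
\end{equation}

For $-\beta\le\im z\le-\pi/8$, the number $2\cosh\zeta$ is real only when $\re\zeta=0$, and there it is at most $2\cos(3\pi/8)<1$. Since $M\ge m$, it follows that $|M-2m\cosh\zeta|\ge c\,e^{|\re\zeta|}$ on the spectrum. So the right-hand side of (\ref{cont}) continues $\Pi(c_z\cdot g)$ analytically up to $\im z=-\pi/8$, with norm at most $C\|g\|_4$. Applying $J$, we see that $\Pi(g\cdot c_z)$ continues in the same way from $\im z=\beta$ down to $\im z=\pi/8$.

Insert (\ref{cauchy}) for all four functions in $G_c$. When $z_1$ is on the lower line, write
\[
G_c=\big(\Pi(f_1\cdot f_2),f_3\cdot f_4\big)-[23][41].
\]
The first term continues up to $\im z_1=-\pi/8$. So does the second, because by (\ref{two}) it involves $c_{z_1}$ only on the line $\im\theta=\pi/4$. When $z_1$ is on the upper line, write instead
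\[
G_c=\big(\Pi(f_4\cdot f_1),f_2\cdot f_3\big)-[12][34],
\]
which continues down to $\im z_1=\pi/8$. Moving the two contours proves (\ref{Gc}).

\section{Entanglement entropy from particle exchange}

We write $a\lesssim e^{-cr}$ if $|a|\le C_\ep e^{-(c-\ep)r}$ for every $\ep>0$ and large $r$. A quantity is {\em negligible} if it is $O(e^{-(2\sqrt2+\delta)mr})$ for some $\delta>0$.

\subsection{The leading infrared correction}

For $\chi\in L^1\cap L^2(\mathbb R)$ put $X_\alpha^\chi=\int dw\,\chi(w)X_\alpha(-w/4\pi)$. By (\ref{kernel}) this is the vector of $L^2(\cN)=\cH\otimes\cH$ with kernel $e^{-m_\alpha r\cosh v}\chi(w)$. For $k=2$, formula (\ref{mom}) reads
\begin{equation}\label{mom2}
\tau\big(Y(X)Y(X')\big)=\frac\pi2\int\frac{dt}{\cosh^2\pi t}\,(X(t),X').
\end{equation}
Different species are orthogonal. The flow shifts $w$ by $4\pi t$, so with $\hat\chi(q)=\int dw\,e^{-iqw}\chi(w)$ we obtain
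\begin{equation}\label{norm2}
\|Y(X^\chi_\alpha)\|_2^2=2K_0(2m_\alpha r)\int\frac{dq}{2\pi}\,|\hat\chi(q)|^2\,\frac{2\pi q}{\sinh2\pi q}.
\end{equation}

Let $\chi$ run through Gaussians tending to $\delta(w)$. Then $Y(X_\alpha^\chi)$ tends to $Y(X_\alpha)$ in $L^{3/2}$, and by (\ref{norm2}) it converges in $L^2$ as well. So (\ref{norm2}) remains valid when $\chi$ contains a delta function. For $\hat\chi=1$ the integral equals $1/8$, which gives exactly
\begin{equation}\label{second}
\frac12\,\tau(Y_1^2)=\frac18\sum_\alpha K_0(2m_\alpha r).
\end{equation}

\subsection{Expansion to fourth order}

Higher moments require a smooth kernel. We use
\[
\delta_r(w)=e^{-w^2}\,\frac{\sin(mrw/6)}{\pi w},\qquad F_\alpha(\theta',\theta)=e^{-m_\alpha r\cosh v}\,\delta_r(w),\qquad W_\alpha=Y(F_\alpha).
\]
The transform $\hat\delta_r$ is the indicator function of $|q|\le mr/6$ convolved with a normalised Gaussian. Hence $|1-\hat\delta_r(q)|\le C_se^{s(|q|-mr/6)}$ for every $s>0$. Taking $s$ just below $\pi$ in (\ref{norm2}) gives
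\begin{equation}\label{tail}
\|Y(X_\alpha)-W_\alpha\|_2\lesssim e^{-(m_\alpha+\pi m/6)r}.
\end{equation}

Consider the lines $\im\theta'=y'$ and $\im\theta=y$, with $|y|,|y'|<\pi/2$. On them, both the supremum and the integral of $|F_\alpha|$ are at most
\begin{equation}\label{Fbound}
C\,r\,e^{-m_\alpha rE(y',y)},\qquad E(y',y)=\cos\frac{y+y'}2-\frac{|y-y'|}6 .
\end{equation}
Combining this with (\ref{Ybound}) and (\ref{Lp}), we find for $2\le p<p_\alpha$ that
\begin{equation}\label{Wp}
\|W_\alpha\|_p\lesssim\exp\big(-m_\alpha r\min\{\cos\beta_p,\;1-\beta_p/3\}\big).
\end{equation}
For $p\ge4$ the minimum is $\cos\beta_p=\sin(\pi/p)$.

Until subsection \ref{sborder} we suppose that no mass equals $\sqrt2\,m$ exactly. Let $W$ be the sum of the $W_\alpha$ over the light species, and put $B=Y_1-W$. Then $Y=W+B+Z$, with all three terms self-adjoint. Fix $p\in(4,5]$ below the $p_\alpha$ of all light species. Equations (\ref{split}), (\ref{norm2}), (\ref{tail}) and (\ref{Wp}) give
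\begin{equation}\label{sizes}
\|W\|_4\lesssim e^{-mr/\sqrt2},\quad\|W\|_p\lesssim e^{-mr\sin(\pi/p)},\quad\|B\|_2\lesssim e^{-m_*r},\quad\|Z\|_{3/2}\lesssim e^{-2mr}.
\end{equation}
Here $m_*>\sqrt2\,m$ is the smallest of $(1+\pi/6)m$ and the masses that are not light.

We claim that
\begin{align}
I(r)&=\tfrac12\tau(Y_1^2)-\tfrac13\tau(W^3)+\tfrac14\tau(W^4)+\tau(WZ)+O({\cal D}),\label{taylor}\\
{\cal D}&=\|W\|_p^p+\|B\|_2^2+\|Z\|_{3/2}^{3/2}+\|W\|_4^2\|B\|_2+\|W\|_4^{4/3}\|Z\|_{3/2}.\nonumber
\end{align}

First, $\tau(|Y|>y)$ is at most the sum of $\tau(|T|>y/3)$ over $T=W,B,Z$ \cite{FK}. By Chebyshev's inequality, the right-hand side of (\ref{smooth}) is then $O({\cal D})$. We may therefore replace $h$ by $\tilde h$ in (\ref{exact}).

Second, for self-adjoint $T,T'\in L^{3/2}(\tau)$ we have
\[
\tau\,\tilde h(T+T')-\tau\,\tilde h(T)=\int_0^1dt\;\tau\big(\tilde h'(T+tT')\,T'\big).
\]
The Fourier representation of $\tilde h'$ and Duhamel's formula give $\|\tilde h'(T+T')-\tilde h'(T)\|_q\le C\|T'\|_q$. Since $\tilde h'$ is bounded, the $L^3$ norm of the same difference is at most $C\|T'\|_q^{q/3}$ for $q\le3$. We add first $B$ and then $Z$ to $W$, and use H\"older's and Young's inequalities, to obtain
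\[
\tau\,\tilde h(Y)=\tau\,\tilde h(W)+\tau\big(\tilde h'(W)(B+Z)\big)+O\big(\|B\|_2^2+\|Z\|_{3/2}^{3/2}\big).
\]

Third, for all real $y$,
\[
\tilde h(y)=\tfrac12y^2-\tfrac13y^3+\tfrac14y^4+O(|y|^p),\qquad|\tilde h'(y)-y|\le C\min\{y^2,|y|^{4/3}\}.
\]
Together with $\frac12\tau(W^2)+\tau(WB)=\frac12\tau(Y_1^2)-\frac12\|B\|_2^2$, this proves (\ref{taylor}).

By (\ref{sizes}), the five terms of ${\cal D}$ decay at the rates
\begin{equation}\label{rates}
p\sin(\pi/p)\,m,\qquad2m_*,\qquad3m,\qquad\sqrt2\,m+m_*,\qquad\big(\tfrac{2\sqrt2}3+2\big)m .
\end{equation}
All of these exceed $2\sqrt2\,m$, so ${\cal D}$ is negligible. Moreover $\tau(WZ)=0$. This follows from (\ref{mom2}) on $L^3\times L^{3/2}$, because $X_>$ pairs to zero with every tensor product of one-particle states in $L^3$. It remains to evaluate $\tau(W^3)$ and $\tau(W^4)$.

\subsection{The three-particle term}

Take three species with masses $\mu_j$, the first two of them light, and apply (\ref{mom}) with exponents $(4,4,2)$. On product states $f_j'\otimes f_j$ the trace in the numerator is $(f_2'\cdot f_1',f_3')\,(f_1\cdot f_2,f_3)$, since products are reversed in the left wedge. Reversal changes the signs of the $\eta_j$ in (\ref{three}). With $\eta_3=t_3=0$, the numerator is therefore a constant times
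\[
\int d\vartheta'd\vartheta\;\prod_{j=1}^3F_{\alpha_j}\big(\vartheta'-i\eta_j-2\pi t_j,\;\vartheta+i\eta_j+2\pi t_j\big).
\]

This is entire in $t_1,t_2$ and bounded on horizontal strips. Shift $t_j\to t_j-i\eta_j/2\pi$. The numbers $\kappa_j$ in the denominator then move linearly from $(\frac14,\frac38,\frac38)$ to $\frac1{2\pi}(\pi-\phi_3,\pi-\phi_1,\pi-\phi_2)$. They stay in $(0,1)$, so no pole is crossed. All arguments of the kernels are now real, and (\ref{Fbound}) gives
\begin{equation}\label{third}
\tau(W_{\alpha_1}W_{\alpha_2}W_{\alpha_3})\lesssim e^{-(\mu_1+\mu_2+\mu_3)r}.
\end{equation}
Hence $\tau(W^3)\lesssim e^{-3mr}$, which is negligible.

\subsection{The four-particle term}

By H\"older's inequality and (\ref{Wp}), any term of $\tau(W^4)$ that contains a mass greater than $m$ is negligible. For the other terms we apply (\ref{mom}) with all $p_j=4$. The numerator is $G'\otimes G$ applied to the product of the four flowed kernels. A prime denotes the functional of the left wedge, in which the order of the arguments is reversed.

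From (\ref{GD}),
\[
G'\otimes G=D'\otimes D+G_c'\otimes G+D'\otimes G_c .
\]
In the last two terms we use (\ref{Gc}) for $G_c$ or $G_c'$, and (\ref{cauchy}) for the other factor, with $\beta$ close to $\pi/4$. Three of the kernels contribute $E\ge1/\sqrt2$ in (\ref{Fbound}). The remaining one has an argument on $|\im z|=\pi/8$, and contributes
\[
E\ge\min\Big\{\cos\frac{3\pi}{16}-\frac\pi{48},\;\cos\frac\pi{16}-\frac\pi{16}\Big\}>0.765 .
\]
These bounds are uniform in the $t_j$. Since $3/\sqrt2+0.765>2.88$, both terms are $O(e^{-2.88\,mr})$. This removes all dependence on the interaction.

We are left with
\[
D'\otimes D=\big([21]'[43]'+[32]'[14]'\big)\big([12][34]+[23][41]\big).
\]
In the two terms where both wedges have the same pairing, (\ref{two}) places every kernel on $y'=-y=\pm\pi/4$. There $E=1-\pi/12$, so these terms are $\lesssim e^{-(4-\pi/3)mr}$, and hence $O(e^{-2.95\,mr})$.

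The other two terms are equal, by cyclic symmetry. They force all four species to coincide, which gives a factor $\ell_1$. Consider $[32]'[14]'[12][34]$. By (\ref{two}), both arguments of the $j$-th kernel have imaginary part $(-1)^j\pi/4$. Call their real parts $\theta_j'$ and $\theta_j$, and put $s_j=t_{j+1}-t_j$. The four contractions impose
\[
2\pi s_1=\theta_2-\theta_1,\quad2\pi s_2=\theta_2'-\theta_3',\quad2\pi s_3=\theta_4-\theta_3,\quad2\pi s_4=\theta_4'-\theta_1' .
\]
In the variables $u_j=(-1)^j(\theta_j+\theta_j')/2$ and $w_j=\theta_j-\theta_j'$, these conditions read
\[
2\pi s_j=u_j+u_{j+1}+\tfrac12(w_{j+1}-w_j).
\]

The measure in (\ref{mom}) is $2\pi\,\delta(\sum_js_j)\,d^4s$. Integrating over the $s_j$ against the four delta functions leaves $2\pi\,(2\pi)^{-4}\,\pi\,\delta(\sum_ju_j)$. Using also $\sin\pi(\frac14+is)=\cosh(\pi s+\frac{i\pi}4)$, we find that for each species the term equals
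\begin{equation}\label{snake}
\frac1{128\pi^2}\int d^4u\,d^4w\;\delta\Big(\sum_ju_j\Big)\prod_{j=1}^4\frac{e^{-mr\cosh(u_j+\frac{i\pi}4)}\;\delta_r(w_j)}{\cosh\big(\frac{u_j+u_{j+1}}2+\frac{w_{j+1}-w_j}4+\frac{i\pi}4\big)} .
\end{equation}

We can now remove the smoothing. If $\chi$ is bounded and analytic for $|\im w|\le1$, then
\[
\int dw\,\delta_r(w)\chi(w)=\chi(0)+O\big(e^{-mr/6}\sup|\chi|\big),
\]
as one sees by splitting the sine into exponentials and moving the two contours to $\im w=\pm1$. This applies to each $w_j$ in turn, uniformly in the other variables. Hence (\ref{snake}) equals $2\cQ(mr)$, up to an error $\lesssim e^{-(2\sqrt2+1/6)mr}$. We conclude that
\begin{equation}\label{fourth}
\tfrac14\tau(W^4)=\ell_1\,\cQ(mr)+\text{negligible terms}.
\end{equation}

Inserting (\ref{second}), (\ref{third}) and (\ref{fourth}) in (\ref{taylor}) proves (\ref{main}). If all masses are equal we may take $p=5$ and $m_*=(1+\pi/6)m$. Every rate in (\ref{rates}) then exceeds $2.93\,m$, and the remainder is $O(e^{-2.88\,mr})$.

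Finally we derive (\ref{Qas}). The substitution $u\to-u$ conjugates the integrand of (\ref{Q}), so $\cQ$ is real. The exponent is $-\frac x{\sqrt2}\sum_j(\cosh u_j+i\sinh u_j)$. Its real part has a unique maximum at $u=0$, and its linear term vanishes on the hyperplane $\sum_ju_j=0$. At $u=0$ the denominators give a factor $4$. Laplace's method then yields
\[
\cQ(x)=\frac{4}{256\pi^2}\cdot\frac12\Big(\frac{2\sqrt2\,\pi}x\Big)^{3/2}e^{-2\sqrt2\,x}\,\big(1+O(x^{-1})\big),
\]
which is (\ref{Qas}).

\subsection{Particles of mass $\sqrt2\,m$}\label{sborder}

Suppose that such particles are present, and let $V$ be the sum of their $W_\alpha$. They have $p_\alpha=4$, so (\ref{Wp}) is still available for $p=3$. It gives
\[
\|V\|_3=O(e^{-1.16\,mr}),\qquad\|W\|_3=O(e^{-0.82\,mr}).
\]
Split $V=V'+V''$ spectrally, according to $|V|\le1$ and $|V|>1$. Then $\|V''\|_2^2\le\|V\|_3^3$, and $\|V'\|_q^q\le\|V\|_3^3$ for $q\ge3$.

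We apply (\ref{taylor}) with $W+V'$ in place of $W$, so that $V''$ becomes part of $B$. By the bounds just given and (\ref{tail}), ${\cal D}$ is still negligible. By H\"older's inequality, so are $\tau(V'Z)$, the quartic terms containing $V'$, and the cubic terms containing it at least twice. The only other new term is a multiple of $\tau(W^2V')=\tau(W^2V)-\tau(W^2V'')$. Its first part is negligible by (\ref{third}). Its second part is at most $\|W\|_4^2\|V''\|_2$, which is also negligible. This completes the proof of (\ref{main}) for every spectrum allowed by H2.

\subsection{Consistency check: the Ising model}

For the Ising model, all terms $e_{2k}$ in the form factor series of $S_A(r)-S_A(\infty)$ were obtained by replica continuation in \cite{Ising}; see also subsection 4.1.2 of \cite{review}. For $k=2$ that formula consists of one unshifted integral and two integrals with rapidities shifted by $\pm i\pi/4$. In our notation it is
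\[
e_4(mr)=\frac1{256\pi^2}\int d^4u\;\delta\Big(\sum_ju_j\Big)\prod_{j=1}^4\frac{e^{-mr\cosh u_j}}{\cosh\frac{u_j+u_{j+1}}2}\;-\;\cQ(mr).
\]
The first term is $O(e^{-4mr})$. The second agrees with (\ref{main}) in sign, normalisation and integrand, although the two derivations are independent.

This formula also shows why counting particles gives the wrong remainder in (\ref{old}). The delta function prevents the common imaginary shift of the four rapidities from being removed. Each particle therefore costs $e^{-mr\cos(\pi/4)}$ instead of $e^{-mr}$.

\section{Conclusions and discussion}

We have determined the large-distance entanglement entropy of a massive 1+1-dimensional QFT through order $e^{-2\sqrt2\,mr}$, with a proven bound on the remainder. The Bessel terms of \cite{CCD,back,Doyon} follow without any continuation in the number of replicas. The next term, $-\ell_1\cQ(mr)$, comes from two-particle contractions alone. The mass gap suppresses the rest of the four-particle function, which is why the scattering matrix does not appear.

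This matters if one wishes to read the spectrum from the entropy. Formula (\ref{old}) suggests that all masses below $3m/2$ appear before any other contribution \cite{Doyon}. The correct threshold is $\sqrt2\,m$. The new term has the same decay rate as a particle of mass $\sqrt2\,m$, and differs from it in having the power $r^{-3/2}$ instead of $r^{-1/2}$.

The result has limitations. Hypothesis H3 is a standard phase-space condition, but for non-integrable models it remains an assumption. Only particles that the wedge algebra creates from the vacuum are counted, so one-soliton states between degenerate vacua are not covered. We have not tried to optimise $\delta$, and we have not shown that the remainder in (\ref{main}) is $O(e^{-3mr})$.

The length $2\sqrt2\,r$ is the perimeter of a square inscribed in the circle that has the interval as its diameter. The most strongly shifted integral in the Ising term $e_{2k}$ has the exponent $2k\sin(\pi/2k)\,mr$, which corresponds to the regular $2k$-gon. These rates, $2,\ 2\sqrt2,\ 3,\dots$ in units of $m$, accumulate at $\pi$. We conjecture that all these terms are universal. We also expect, in view of (\ref{three}) and (\ref{third}), that the interaction first appears at order $e^{-3mr}$, through the three-particle coupling. The next step would be to control sixth moments, and $p=6$ is exactly where the range of (\ref{Lp}) ends.

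\end{document}
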